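\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.12in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\tot}{\mathbb E}
\newcommand{\phy}{\mathbb E_\vee}
\newcommand{\intl}{\mathbb E_<}
\newcommand{\sH}{\mathscr H}
\newcommand{\sB}{\mathscr B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
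\newcommand{\one}{\mathbf 1}
\newcommand{\LR}{\textbf{LR}}
\newcommand{\PW}{\textbf{PW}}
\newcommand{\Cx}{\textbf{C}}
\newcommand{\Rk}{\textbf{R}}
\newcommand{\Dp}{\textbf{D}\textsuperscript{+}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}

\title[Linear repetitivity for convex and piecewise smooth windows]{Cut and project sets with convex or piecewise smooth window: linear repetitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise linear repetitivity (\LR) for aperiodic Euclidean cut and project schemes whose window is an arbitrary convex body, a finite union of convex bodies, or a region with piecewise $C^1$ boundary. Such a scheme is \LR\ if and only if its window is polytopal and the supporting hyperplanes satisfy a rank condition and a Diophantine condition. The classifications of Koivusalo--Walton and of Walton assume a polytopal window; here this is a conclusion. It follows from a complexity bound valid for every regular window: if the patterns have low complexity, then the part of the boundary of locally finite perimeter has only finitely many normal directions. In particular, one curved piece of boundary rules out \LR, whatever the rest of the window looks like. Examples show that the complexity of a non-polytopal convex window can exceed the minimal order by an arbitrarily slowly growing factor, and that a non-polytopal window with Lipschitz boundary can be \LR.
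\end{abstract}

\maketitle

\section*{Introduction}

A cut and project set $\Lambda$ is built from a lattice and a window. Two functions measure how ordered it is. The \emph{complexity function} $p(r)$ counts patches of radius $r$ up to translation. The \emph{repetitivity function} $\rho(r)$ measures how far one has to look in order to find all of them. A pattern of dimension $d$ has \emph{low complexity} (\Cx) if $p(r)\ll r^d$, and is \emph{linearly repetitive} (\LR) if $\rho(r)\ll r$. Lagarias and Pleasants asked which cut and project sets are \LR\ \cite[Problem 8.3]{LP03}.

The question has been answered for successively larger classes of polytopes. Haynes, Koivusalo and Walton treated cubical windows \cite{HKW18}. Building on the complexity calculations of \cite{Jul10,KW1}, Koivusalo and Walton \cite[Theorem A]{KW2} showed that a weakly homogeneous convex polytopal scheme is \LR\ exactly when it satisfies \Cx\ and a Diophantine condition \textbf{D}. Walton \cite{Wal} then removed convexity and weak homogeneity, using an inhomogeneous Diophantine condition, and so settled the problem for all polytopal windows.

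These results rest on the hyperplanes which support the window, and say nothing about other shapes. In the introduction to \cite{Wal}, Walton suggests that \LR, and even \Cx, should force a window to be either polytopal or fractal. To our knowledge this has remained unproved, even for convex windows. One difficulty is that a convex body can have infinitely many faces, all well aligned with the lattice. Its complexity can then exceed the order $r^d$ by as little as one pleases (Proposition \ref{prop: slow}), so no calculation of exponents will decide the matter.

In this paper we remove the assumption that the window is polytopal. A \textbf{window} is a non-empty compact set $W$ which is the closure of its interior and has boundary of measure zero. It is \textbf{polytopal} if $\partial W$ lies in finitely many hyperplanes. A point of $\partial W$ is \textbf{smooth} if, near that point, $\partial W$ is the graph of a $C^1$ function. We call $W$ \textbf{tame} if at least one of the following holds:
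\begin{itemize}
\item[(T1)] $\partial W$ is covered by the boundaries of finitely many convex bodies;
\item[(T2)] the smooth points are dense in $\partial W$ and form finitely many connected components.
\end{itemize}
Convex bodies and their finite unions, in particular all polytopal windows, satisfy (T1). Windows with $C^1$ boundary and semialgebraic windows satisfy (T2). Below, \PW\ denotes positivity of weights, while \Rk\ and \Dp\ are a rank condition and a Diophantine condition, described in a moment.

\begin{Mainthm}\label{thm: A}
For an aperiodic Euclidean cut and project scheme with tame window $W$, the following are equivalent:
\begin{enumerate}
\item \LR;
\item \PW;
\item $W$ is polytopal, and \Rk\ and \Dp\ hold.
\end{enumerate}
Moreover, \Cx\ holds if and only if $W$ is polytopal and \Rk\ holds. If \Cx\ fails, then $p(r)/r^d\to\infty$ and $\rho(r)/r\to\infty$.
\end{Mainthm}

The main step is a lower bound for the complexity which needs no tameness. On the open set where a window has locally finite perimeter, its boundary has a normal almost everywhere. We call the essential values of this normal, taken up to sign, the \textbf{normal directions} of the window (Definition \ref{def: normals}). Let $n$ be the dimension of the internal space.

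\begin{Mainthm}\label{thm: B}
Consider an aperiodic Euclidean cut and project scheme with any window $W$. Suppose that $W$ has $m$ normal directions, where $1\le m\le\infty$, and that they span a subspace of dimension $\ell$. Then
\[
\liminf_{r\to\infty}\frac{p(r)}{\#(\Lambda\cap B_r)}\ \ge\ c\,(m-\ell+1),
\]
where $c>0$ depends only on $d$ and $n$. If $\ell=n$, in particular if $W$ has finite perimeter, then one may take $c=1$.
\end{Mainthm}

Thus, for a window of low complexity, every $C^1$ piece of the boundary is flat, even if the remainder is fractal. This confirms Walton's suggestion in a precise form. The suggestion cannot be read as saying that every \LR\ window of finite perimeter is polytopal: Proposition \ref{prop: lipschitz} gives a counterexample with Lipschitz boundary. So Theorem \ref{thm: A} does not extend to Lipschitz windows. We do not classify \LR\ among those, or among fractal windows.

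\subsection*{Further details on properties \Rk\ and \Dp}

Write each supporting hyperplane of a polytopal window as $H=\{x: \langle x,\nu_H\rangle=b_H\}$. The projected lattice $\Gamma_<$ determines a dense subgroup $G_H=\langle\Gamma_<,\nu_H\rangle$ of $\R$. Property \Rk\ says that the ranks of the $G_H$ add up to the rank of the lattice, over any $n$ hyperplanes with independent normals. It is the rank form of \Cx\ found in \cite{KW2,Wal}. Property \Dp\ says that each $G_H$ is badly approximable and that, for each minimal relation $\sum a_H\nu_H=0$, the number $\sum a_Hb_H$ either belongs to the group $\sum a_HG_H$ or is badly approximable by it. See Definition \ref{def: R and D}.

For a window already known to be polytopal, a necessary and sufficient condition for \LR\ is due to Walton \cite{Wal}, who states it in terms of pairs of flags. Our condition is a reformulation in that case. We include a proof, since it is short and avoids the decomposition theory of \cite{KW2}. What is new is Theorem \ref{thm: B}, and with it the whole of Theorem \ref{thm: A} for windows not assumed to be polytopal.

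\begin{example*}
Let $d=n=2$ and $\Gamma=\{(g',g): g\in\Z[\sqrt2]^2\}$, where $g'$ is the Galois conjugate of $g$. Up to finite index and a linear change of coordinates, this is the Ammann--Beenker lattice. The group $G_H$ has rank $2$ if the slope of $H$ lies in $\Q(\sqrt2)\cup\{\infty\}$, and rank $4$ otherwise. By Theorem \ref{thm: A}, a convex window has low complexity if and only if it is a polygon with such slopes. It is \LR\ if, for instance, its vertices lie in $\Q(\sqrt2)^2$. A convex set with infinitely many edges is never \LR, however its edges are placed, and neither is a disc.
\end{example*}

The proof of Theorem \ref{thm: B} combines two existing ideas. One is to study complexity through linear relations between translates, as Kari and Szabados do for configurations \cite{KS20} and Herva and Kari do for Delone sets \cite{HK25}. The other is to obstruct such relations with additive translation invariants. Ours are versions, for sets of finite perimeter, of Hadwiger's invariants \cite{Had57}. These were applied to bounded remainder sets by Grepstad and Lev \cite{GL15}, and combined with the Fourier transform by Lev and Liu \cite{LL}. The conclusion is reminiscent of Bowen's theorem on the non-smoothness of Markov partitions \cite{Bow78}, but no self-similarity is assumed here.

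\subsection*{Organisation of paper}
Section \ref{sec: basic} sets up acceptance domains, local sets and normal directions. In Section \ref{sec: free} we show that a set with many normal directions yields many sets with linearly independent translates. Section \ref{sec: low} deduces Theorem \ref{thm: B} and shows that tame windows of low complexity are polytopal. Properties \Rk\ and \Dp\ are introduced in Section \ref{sec: R and D}. The two directions of Theorem \ref{thm: A} are proved in Sections \ref{sec: necessary} and \ref{sec: sufficient}. Section \ref{sec: examples} contains consequences and examples.

\subsection*{Summary of notation}
We follow \cite{KW2} where possible.
\begin{itemize}
\item $\tot=\phy\oplus\intl$: total, physical and internal spaces, of dimensions $k$, $d$ and $n$.
\item $x_\vee$, $x_<$: the components of $x\in\tot$.
\item $\Gamma(r)$: the elements of the lattice $\Gamma$ of norm at most $r$.
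\item $|A|$, $\one_A$, $\cl A$: Lebesgue measure, indicator function and closure of $A$.
\item $\cV(r)$: the algebra of functions determined by $r$-patches.
\item $\partial^*F$, $\nu_F$, $\mu_F$: reduced boundary, outer normal and perimeter measure of $F$.
\item $f\ll g$: $f\le Cg$ for a constant $C$ independent of $r$.
\end{itemize}

\section{Basic notions}\label{sec: basic}

A \textbf{scheme} consists of a lattice $\Gamma$ in $\tot=\phy\oplus\intl$ and a window $W\subset\intl$, where $d,n\ge1$. We assume that both projections are injective on $\Gamma$ and that $\Gamma_<$ is dense in $\intl$. Injectivity of the internal projection is aperiodicity. Both $\phy$ and $\intl$ carry Euclidean norms, and $\|x\|=\max\{\|x_\vee\|,\|x_<\|\}$. After translating $W$ we have $\Gamma_<\cap\partial W=\emptyset$, and we put
\[
\Lambda=\{\gamma_\vee:\gamma\in\Gamma,\ \gamma_<\in W\}.
\]
For $y=\gamma_\vee$ write $y^*=\gamma_<$. We use uniform distribution in the following form \cite{Moo02}. There is $\theta>0$ such that, for each bounded $A\subset\intl$ with $|\partial A|=0$,
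\begin{equation}\label{eq: ud}
\#\{\gamma\in\Gamma:\|\gamma_\vee\|\le r,\ \gamma_<\in A\}=(\theta|A|+o(1))\,r^d .
\end{equation}
In particular $\#(\Lambda\cap B_r)\sim\theta|W|r^d$, where $B_r$ is the ball of radius $r$ about the origin of $\phy$.

\subsection{Patches and acceptance domains}
For $x\in\intl$ let
\[
P_r(x)=\{\gamma\in\Gamma:\|\gamma_\vee\|\le r,\ x+\gamma_<\in W\}.
\]
The \textbf{$r$-patch} at $y\in\Lambda$ is $(\Lambda-y)\cap B_r=P_r(y^*)_\vee$. The number of $r$-patches is $p(r)$. The least $R$ such that every $r$-patch occurs within distance $R$ of every point of $\Lambda$ is $\rho(r)$.

For $x\in W$, only elements with $\|\gamma_<\|\le\diam W$ can lie in $P_r(x)$. Remove from $W$ the finitely many sets $\partial W-\gamma_<$ with $\|\gamma_\vee\|\le r$ and $\|\gamma_<\|\le\diam W$. What remains is open, has full measure in $W$ and contains $W\cap\Gamma_<$, and $P_r$ is locally constant on it. The level sets of $P_r$ there are the \textbf{$r$-acceptance domains}. As $\Gamma_<$ is dense, they correspond bijectively to the $r$-patches. By \eqref{eq: ud}, the patch with acceptance domain $A$ has frequency $|A|/|W|$. The scheme satisfies \PW\ if $|A|\gg r^{-d}$, uniformly over $r\ge1$ and $r$-acceptance domains $A$.

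\begin{lemma}[cf.\ {\cite[Section 6]{KW2}}]\label{lem: LR PW C}
\LR\ implies \PW, and \PW\ implies \Cx.
\end{lemma}

\begin{proof}
A patch which occurs in every ball of radius $O(r)$ has frequency $\gg r^{-d}$. For the second claim, the measures of the $r$-acceptance domains add up to $|W|$.
\end{proof}

\subsection{Local sets}
Let $\cV(r)$ be the unital algebra generated by the functions $\one_{W-\gamma_<}$ with $\|\gamma_\vee\|\le r$. A set is \textbf{$r$-local} if its indicator function lies in $\cV(r)$, and \textbf{local} if it is $r$-local for some $r$. The $r$-local sets form a Boolean algebra, and translation by $\gamma_<$ maps $\cV(r)$ into $\cV(r+\|\gamma_\vee\|)$. Elements of $\cV(r)$ are constant on $r$-acceptance domains, which has two consequences.
\begin{itemize}
\item[(L1)] At most $p(r)$ elements of $\cV(r)$ which vanish outside $W$ can be linearly independent in $L^1$.
\item[(L2)] Under \PW, an $r$-local subset of $W$ of positive measure has measure $\gg r^{-d}$.
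\end{itemize}

\begin{lemma}\label{lem: separation}
Let $\sB$ be a Boolean algebra of subsets of a compact metric space $Z$. Suppose that, for any distinct $x,y\in Z$, some member of $\sB$ contains a neighbourhood of $x$ and misses a neighbourhood of $y$. If $K\subset O\subset Z$, with $K$ compact and $O$ open, then some member of $\sB$ is a neighbourhood of $K$ contained in $O$.
\end{lemma}

\begin{proof}
Fix $x\in K$. By compactness of $Z\setminus O$, a finite intersection of members of $\sB$ is a neighbourhood of $x$ contained in $O$. The interiors of finitely many such intersections cover $K$. Take their union.
\end{proof}

\begin{lemma}\label{lem: sandwich}
If $K\subset O\subset\intl$, with $K$ compact and $O$ open, then there is a local set $A$ with $K\subset A\subset O$.
\end{lemma}

\begin{proof}
Let $x\neq y$. If $w$ maximises $\langle\cdot,y-x\rangle$ on $W$, then $w+y-x\notin W$. This persists when $w$ is moved slightly, so we may take $w$ in the interior of $W$ and of the form $x+\gamma_<$. Then $W-\gamma_<$ contains a neighbourhood of $x$ and misses a neighbourhood of $y$. Now apply Lemma \ref{lem: separation} to the local subsets of $Z$, where $Z$ is a finite union of lattice translates of $W$ which covers $K$.
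\end{proof}

\subsection{Normal directions}
A set $F\subset\R^n$ has \textbf{locally finite perimeter} in an open set $U$ if the distributional gradient $D\one_F$ is a Radon measure on $U$. In that case $D\one_F=-\nu_F\,\mu_F$ on $U$, where $\mu_F$ is the Hausdorff measure $\cH^{n-1}$ on the reduced boundary $\partial^*F\subset\partial F$, and $\nu_F$ is the unit outer normal. We need the following standard facts \cite{AFP00,Mag12}.
\begin{itemize}
\item[(P1)] Boolean operations preserve locally finite perimeter, and $\mu_{F\cap F'}\le\mu_F+\mu_{F'}$.
\item[(P2)] $\nu_F=\pm\nu_{F'}$ at $\cH^{n-1}$-almost every point of $\partial^*F\cap\partial^*F'$.
\item[(P3)] If $\cH^{n-1}(\partial F)<\infty$, then $F$ has finite perimeter. For convex bodies and for regions below $C^1$ graphs, $\partial^*F$ and $\nu_F$ agree $\cH^{n-1}$-almost everywhere with the usual boundary and normal.
\end{itemize}

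\begin{definition}\label{def: normals}
Let $U$ be the largest open set in which $F$ has locally finite perimeter. The \textbf{normal directions} of $F$ are the points in the support of the image of $\mu_F$ under the map $x\mapsto\R\nu_F(x)$, from $U\cap\partial^*F$ to projective space.
\end{definition}

For $\mu_F$-almost every $x\in U$, the line $\R\nu_F(x)$ is a normal direction. Hence $\partial_v\one_F=0$ on $U$ whenever $v$ is orthogonal to all normal directions. In particular, the normal directions of a window of finite perimeter span $\intl$, since windows are bounded and have positive measure.

\section{Sets with independent translates}\label{sec: free}

In this section $Y$ is a Euclidean space of dimension $\ell\ge1$, and no lattice is involved.

\begin{definition}
Bounded measurable sets $F_1,\dots,F_q\subset Y$ are \textbf{free} if the functions $\one_{F_i+t}$, for $1\le i\le q$ and $t\in Y$, are linearly independent in $L^1(Y)$.
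\end{definition}

Let $\psi$ be a bounded odd Borel function on the unit sphere of $Y$, and let $a\in\R$. To each bounded set $F$ of finite perimeter we attach the signed measure
\[
\tau_{\psi,a}(F)=\psi(\nu_F)\,\mu_F+a\one_F\,dx .
\]
This construction commutes with translations. We write $I_{\psi,a}(F)$ for the total signed mass of $\tau_{\psi,a}(F)$. These numbers are our Hadwiger-type invariants, and they detect freeness.

\begin{lemma}\label{lem: determinant}
Let $F_1,\dots,F_q$ be bounded sets of finite perimeter. If the $q\times q$ matrix $(I_{\psi_j,a_j}(F_i))$ is invertible for some pairs $(\psi_j,a_j)$, then $F_1,\dots,F_q$ are free.
\end{lemma}

\begin{proof}
We first check that a finite relation $\sum c_i\one_{A_i}=0$ between bounded sets of finite perimeter implies $\sum c_i\tau_{\psi,a}(A_i)=0$. Differentiating the relation gives $\sum c_i\nu_{A_i}\one_{\partial^*A_i}=0$ at $\cH^{\ell-1}$-almost every point. By (P2), at almost every point the normals which occur in this sum have the form $s_i\nu$, with $s_i=\pm1$. Then $\sum c_is_i=0$, so $\sum c_i\psi(s_i\nu)=0$ because $\psi$ is odd. This proves the claim.

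Now suppose that $\sum_{i,t}c_{i,t}\one_{F_i+t}=0$. Apply $\tau_j=\tau_{\psi_j,a_j}$ and take Fourier transforms:
\[
\sum_{i=1}^q Q_i(\xi)\,\widehat{\tau_j(F_i)}(\xi)=0\quad(1\le j\le q),\qquad\text{where } Q_i(\xi)=\sum_tc_{i,t}e^{-2\pi \mathrm i\langle t,\xi\rangle}.
\]
The matrix $(\widehat{\tau_j(F_i)}(\xi))$ is continuous in $\xi$ and invertible at $\xi=0$. So every $Q_i$ vanishes near the origin, and hence everywhere. Thus all $c_{i,t}$ are zero.
\end{proof}

Some invariants vanish identically: if $\psi$ is linear then $I_{\psi,0}=0$, by the divergence theorem. The next lemma shows that triple intersections of translates of one set detect all the others. For $E\subset Y$ put
\[
E_{s,t}=E\cap(E+s)\cap(E+t).
\]

\begin{lemma}\label{lem: triple}
Let $E\subset Y$ be a bounded Borel set of finite perimeter, with $|E|>0$ and $|\partial E|=0$. Let $S$ be dense in an open set containing $\cl E-\cl E$. If $I_{\psi,a}(E_{s,t})=0$ for all $s,t\in S$, then $a=0$ and there is $u\in Y$ with $\psi(\nu_E)=\langle u,\nu_E\rangle$ $\mu_E$-almost everywhere.
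\end{lemma}

\begin{proof}
Let $\tau=\tau_{\psi,a/3}(E)$, and let $\tau^s$ be its translate by $s$. Define
\[
J(s,t)=\int\one_{E+s}\one_{E+t}\,d\tau+\int\one_E\one_{E+t}\,d\tau^s+\int\one_E\one_{E+s}\,d\tau^t .
\]
This is a bounded Borel function, which vanishes unless $s,t\in\cl E-\cl E$. We claim that it vanishes almost everywhere.

Let $\Sigma$ be the compact set of points lying on at least two of $\partial E$, $\partial E+s$ and $\partial E+t$. Near a point outside $\Sigma$, at least two of the three indicator functions are constant. Hence the boundary part of $\tau_{\psi,a}(E_{s,t})$ agrees outside $\Sigma$ with the sum of the boundary parts of the three measures integrated in $J(s,t)$. The volume parts agree everywhere. Estimating the contributions of $\Sigma$ by (P1), we get
\begin{equation}\label{eq: error}
|I_{\psi,a}(E_{s,t})-J(s,t)|\le2\|\psi\|_\infty\, \Delta(s,t),\qquad \Delta(s,t)=\sum_{v\in\{\pm s,\,\pm t,\,\pm(s-t)\}}\mu_E(\partial E+v).
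\end{equation}
By Fubini's theorem, $\int\mu_E(\partial E+v)\,dv=\mu_E(Y)|\partial E|=0$. So $\Delta=0$ almost everywhere. Since $\partial E$ is compact, $\Delta$ is upper semicontinuous, and therefore continuous at each of its zeros. By dominated convergence, $J$ is also continuous at each zero of $\Delta$. Approximating such a zero in $(\cl E-\cl E)^2$ by points of $S\times S$ and using \eqref{eq: error}, we see that $J$ vanishes there. This proves the claim.

Write $f=\one_E$, and integrate $J(s,t)$ against $e^{2\pi \mathrm i(\langle s,\eta\rangle+\langle t,\zeta\rangle)}$. We obtain
\[
\hat\tau(\xi)\hat f(\eta)\hat f(\zeta)+\hat f(\xi)\hat\tau(\eta)\hat f(\zeta)+\hat f(\xi)\hat f(\eta)\hat\tau(\zeta)=0\qquad\text{whenever }\xi+\eta+\zeta=0 .
\]
As $\hat f(0)=|E|\neq0$, the function $\chi=\hat\tau/\hat f$ is continuous near the origin, and there it satisfies $\chi(\xi)+\chi(\eta)+\chi(-\xi-\eta)=0$. It follows in turn that $\chi(0)=0$, that $\chi$ is odd, that it is additive, and that it is linear near the origin. Both $\hat\tau$ and $\hat f$ are analytic, so $\hat\tau$ is everywhere a linear form times $\hat f$. Inverting the transform and taking real parts gives
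\[
\tau=-\partial_u\one_E=\langle u,\nu_E\rangle\,\mu_E
\]
for some $u\in Y$. Compare the absolutely continuous and singular parts of the two sides.
\end{proof}

\begin{proposition}\label{prop: free}
Let $E$ and $S$ be as in Lemma \ref{lem: triple}. If $E$ has at least $m_0$ normal directions, where $\ell\le m_0<\infty$, then there are $m_0-\ell+1$ free sets of the form $E_{s,t}$ with $s,t\in S$.
\end{proposition}

\begin{proof}
Take disjoint neighbourhoods of $m_0$ normal directions. Let $\psi_j$ be an odd Borel function with $|\psi_j|=1$ over the $j$th neighbourhood and $\psi_j=0$ elsewhere. The functions $\psi_j(\nu_E)$ are linearly independent in $L^\infty(\mu_E)$. The pairs $(\psi,a)$, with $\psi$ in the span of the $\psi_j$, form a space of dimension $m_0+1$. By Lemma \ref{lem: triple}, the linear map
\[
(\psi,a)\mapsto\big(I_{\psi,a}(E_{s,t})\big)_{s,t\in S}
\]
has kernel of dimension at most $\ell$. So its rank is at least $q=m_0-\ell+1$, and it has an invertible $q\times q$ minor. Apply Lemma \ref{lem: determinant}.
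\end{proof}

\section{Low complexity schemes}\label{sec: low}

The idea of the proof of Theorem \ref{thm: B} is simple. If there are $q$ free local sets, then their lattice translates give of order $qr^d$ independent elements of $\cV(r)$, and (L1) applies. Some care is needed because $W$ may have finite perimeter only in places, and the normals there may not span $\intl$.

\begin{proof}[Proof of Theorem \ref{thm: B}]
Let $U$ be the largest open set in which $W$ has locally finite perimeter. Let $Y$ be the span of the normal directions and let $L=Y^\perp$. Write $\bar x$ for the orthogonal projection of $x\in\intl$ to $Y$, and $\bar\gamma$ for that of $\gamma_<$. Put
\[
B(t)=\{y\in Y:\|y\|<t\},\qquad Q(t)=\{x\in\intl:\|\bar x\|<t,\ \|x-\bar x\|<t\}.
\]
Fix an integer $m_0$ with $\ell\le m_0\le m$, and let $q=m_0-\ell+1$. It suffices to prove the bound with $q$ in place of $m-\ell+1$.

Choose disjoint open neighbourhoods $\mathcal N_1,\dots,\mathcal N_{m_0}$ of $m_0$ normal directions. For each $j$, choose $z_j\in U$ in the support of the restriction of $\mu_W$ to $\{x: \R\nu_W(x)\in\mathcal N_j\}$.

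\emph{Step 1: separating points of $Y$.} The vectors $\int\varphi\,dD\one_W$, for $\varphi\in C_c^\infty(U)$, span $Y$. Choose $\varphi_1,\dots,\varphi_\ell$ for which they form a basis. The smooth map
\[
\Phi\colon Y\to\R^\ell,\qquad \Phi(y)=\Big(\int\varphi_i(t)\one_W(t+y)\,dt\Big)_{i=1}^\ell,
\]
then has invertible derivative at $0$. Let $K\subset U$ be the compact set consisting of the points $z_j$ and the supports of the $\varphi_i$. Take any $\epsilon>0$ so small that $\Phi$ is injective on $Z=\cl B(10\epsilon)$ and $K+Q(20\epsilon)\subset U$.

Call $\gamma\in\Gamma$ \emph{admissible} if $\gamma_<\in K+Q(\epsilon)$. In that case $\gamma_<+Q(12\epsilon)$ is relatively compact in $U$, so the derivatives of $\one_W$ along $L$ vanish on it. As $W$ is the support of the measure $\one_W\,dx$, there is a relatively closed set $C_\gamma\subset B(12\epsilon)$ with
\[
(W-\gamma_<)\cap Q(12\epsilon)=(C_\gamma+L)\cap Q(12\epsilon).
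\]
By this product structure, $C_\gamma$ has finite perimeter and null boundary in $B(12\epsilon)$, and its normals are those of $W-\gamma_<$ in $Q(12\epsilon)$. Let $\sB$ be the Boolean algebra of subsets of $Z$ generated by the sets $C_\gamma\cap Z$, for admissible $\gamma$. For each $C\in\sB$, some local set coincides with $C+L$ in $Q(10\epsilon)$.

Let $x,y\in Z$ be distinct. Since $\Phi(x)\neq\Phi(y)$, there is a set of $t\in K$ of positive measure for which exactly one of $t+x$ and $t+y$ lies in $W$. Choose $t$ so that neither lies in $\partial W$, and approximate it by some $\gamma_<$. Then $\gamma$ is admissible, and one of $x,y$ is interior to $C_\gamma$ while the other is exterior. So Lemma \ref{lem: separation} applies to $\sB$.

\emph{Step 2: constructing free sets.} Choose $\gamma_j\in\Gamma$ with $(\gamma_j)_<\in z_j+Q(\epsilon)$, in such a way that the points $x_j=\bar z_j-\bar\gamma_j\in B(\epsilon)$ are distinct. By Lemma \ref{lem: separation}, they have disjoint neighbourhoods $O_j\in\sB$ contained in $B(\epsilon)$. The set
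\[
E=\bigcup_j\,(O_j\cap C_{\gamma_j})\subset B(\epsilon)
\]
belongs to $\sB$, and has finite perimeter and null boundary. It coincides with $C_{\gamma_j}$ near $x_j$, so it has a normal direction in each $\mathcal N_j$. In particular $|E|>0$.

Apply Proposition \ref{prop: free} with $S=\{\bar\gamma:\gamma_<\in Q(3\epsilon)\}$, which is dense in $B(3\epsilon)$. We obtain free sets $F_1,\dots,F_q\subset B(\epsilon)$ of the form $E_{s,t}$. Some local set coincides with $E+L$ in $Q(10\epsilon)$, and the translations involved come from $Q(3\epsilon)$. Hence there are local sets $\widetilde F_i$ which coincide with $F_i+L$ in $Q(7\epsilon)$. By Lemma \ref{lem: sandwich}, there is also a local set $A$ with $Q(2\epsilon)\subset A\subset Q(3\epsilon)$. Fix $r_0$ such that $A$ and all the $\widetilde F_i$ are $r_0$-local.

\emph{Step 3: counting when $\ell=n$.} Here $L=0$, and $F_i=\widetilde F_i\cap A$ is itself $r_0$-local. Let $W'$ be a finite union of cubes with $W'+B(\epsilon)\subset W$. The functions $\one_{F_i+\gamma_<}$, with $\|\gamma_\vee\|\le r$ and $\gamma_<\in W'$, are linearly independent. They lie in $\cV(r+r_0)$ and vanish outside $W$. By (L1) and \eqref{eq: ud},
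\[
p(r+r_0)\ge q\,(\theta|W'|+o(1))\,r^d .
\]
Taking $\epsilon$ small, we can make $|W'|$ as close to $|W|$ as we wish. This gives the bound with $c=1$.

\emph{Step 4: counting in general.} Let $\Gamma_L=\{\gamma\in\Gamma:\gamma_<\in L\}$ and
\[
T=\{\gamma\in\Gamma:\|\gamma_\vee\|\le r/2,\ \gamma_<\in Q(\epsilon)\}.
\]
Let $T'\subset T$ contain one element from each coset of $\Gamma_L$ which meets $T$, and let $T''=(T-T)\cap\Gamma_L$. Then $T\subset T'+T''$, so $\#T'\cdot\#T''\ge\#T$. For $1\le i\le q$, $\gamma\in T'$ and $h\in T''$, put
\[
f_{i,\gamma,h}(x)=\one_{\widetilde F_i}(x-\gamma_<)\,\one_A(x-h_<).
\]
This function lies in $\cV(r+r_0)$ and vanishes outside $Q(5\epsilon)$. It therefore equals $\one_{F_i}(\bar x-\bar\gamma)\,\one_A(x-h_<)$.

Suppose that $\sum c_{i,\gamma,h}f_{i,\gamma,h}=0$ almost everywhere. For almost every $y\in B(2\epsilon)$, this relation holds almost everywhere on the fibre $y+L$. On that fibre $\one_A$ is non-zero and has bounded support, so its translates by the distinct vectors $h_<\in L$ are linearly independent, as one sees from the Fourier transform. Hence, for each $h$,
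\[
\sum_{i,\gamma}c_{i,\gamma,h}\,\one_{F_i+\bar\gamma}(y)=0
\]
for almost every $y\in B(2\epsilon)$. All the sets $F_i+\bar\gamma$ lie in $B(2\epsilon)$, and the $\bar\gamma$ are distinct. By freeness, all coefficients vanish.

We have found at least $q\,\#T=q\,(2^{-d}\theta|Q(\epsilon)|+o(1))r^d$ independent elements of $\cV(r+r_0)$ which vanish outside $Q(5\epsilon)$. If $\epsilon$ is small, then $W$ contains at least $\frac12|W|(20\epsilon)^{-n}$ disjoint open cubes of side $20\epsilon$. Each of them contains a $\Gamma_<$-translate of $Q(5\epsilon)$. Translating our functions into each cube increases the radius by an amount independent of $r$. Finally, $|Q(\epsilon)|\ge\omega_n\epsilon^n$, where $\omega_n$ is the volume of the unit ball. So (L1) gives the required bound with $c=2^{-d-1}20^{-n}\omega_n$.
\end{proof}

\begin{corollary}\label{cor: polytopal}
Suppose that $\liminf p(r)/r^d<\infty$. Then every connected component of the set of smooth points of $\partial W$ lies in a hyperplane. If $W$ is tame, then it is polytopal.
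\end{corollary}

\begin{proof}
By Theorem \ref{thm: B}, there are only finitely many normal directions. Near a smooth point, $W$ is the region on one side of a $C^1$ graph, because $W$ is the closure of its interior. By (P3), the normal line at each smooth point is therefore a normal direction. Being continuous, it is constant on each component, which thus lies in a hyperplane. Under (T2), the union of these finitely many hyperplanes is closed and contains a dense subset of $\partial W$, so $W$ is polytopal.

Assume (T1). By (P3), $W$ has finite perimeter. By (P2) and (P3), $\mu_W$-almost every $x$ lies on a supporting hyperplane of one of the convex bodies which is orthogonal to $\nu_W(x)$. Each body has just two supporting hyperplanes orthogonal to a given direction. So $\mu_W$ is carried by finitely many hyperplanes, and $\one_W$ is almost everywhere constant on each component of their complement. Since $W$ is the closure of its interior, each such component is contained in $W$ or disjoint from it. Hence the hyperplanes cover $\partial W$.
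\end{proof}

\section{The conditions \Rk\ and \Dp}\label{sec: R and D}

\subsection{Diophantine subgroups of the line}
Let $G\le\R$ be finitely generated of rank $\delta+1\ge1$. Let $\eta(g)$ be the maximum norm of the coordinates of $g$ in a fixed basis. Homomorphisms between finitely generated free Abelian groups are Lipschitz for such norms, and every element $g$ of the image has a preimage of norm $\ll\eta(g)$. We use this without further comment.

For $G$ dense and $\beta\in\R$, call the pair $(G,\beta)$ \textbf{Diophantine} if there is $\kappa>0$ such that
\[
|\beta+g|\ge\kappa\,(1+\eta(g))^{-\delta}\qquad\text{for all }g\in G\text{ with }\beta+g\ne0 .
\]
The following hold for $r\ge1$. The first is immediate, the second is Dirichlet's theorem, and the third is the transference theorem; see \cite[Chapter V]{Cas57} or \cite[Section 5]{KW2}.
\begin{itemize}
\item[(G1)] Any interval of a given length contains $O(r^\delta)$ elements $g\in G$ with $\eta(g)\le r$.
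\item[(G2)] There is $g\in G$ with $0<g\ll r^{-\delta}$ and $\eta(g)\ll r$.
\item[(G3)] If $(G,0)$ is Diophantine, then every point of a given bounded interval is within $O(r^{-\delta})$ of some $g\in G$ with $\eta(g)\le r$.
\end{itemize}

\subsection{Flags and circuits}
As in \cite{Wal}, a hyperplane $H$ is a \textbf{supporting hyperplane} of a window $W$ if, near some point $z_H\in H$, the window coincides with a closed half-space bounded by $H$. Let $\sH$ be a finite set of supporting hyperplanes whose normals span $\intl$. If $W$ is polytopal, we always take $\sH$ to be the set of all of them. This set is finite and covers $\partial W$, since $W$ is a union of closed cells of a hyperplane arrangement.

Write $H=\{x:\langle x,\nu_H\rangle=b_H\}$, and put
\[
G_H=\{\langle\gamma_<,\nu_H\rangle:\gamma\in\Gamma\},\qquad\delta_H=\rk G_H-1 .
\]
As $G_H$ is dense in $\R$, we have $\delta_H\ge1$.

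A \textbf{flag} is a set of $n$ members of $\sH$ with linearly independent normals. The functions $\langle\cdot,\nu_H\rangle$, for $H$ in a flag, are the associated \textbf{flag coordinates} on $\intl$. A \textbf{circuit} is a family $\sigma=(H_0,\dots,H_j)$ in $\sH$ whose normals form a minimal linearly dependent family. Repetition is allowed, so each pair $(H,H)$ is a circuit. For each circuit fix a non-trivial relation $\sum a_i\nu_{H_i}=0$. It is unique up to scale, and every $a_i$ is non-zero. Define
\[
G_\sigma=\sum_ia_iG_{H_i},\qquad\beta_\sigma=\sum_ia_ib_{H_i}.
\]

\begin{definition}\label{def: R and D}
The set $\sH$ satisfies \Rk\ if $\sum_{H\in f}\delta_H=d$ for every flag $f$. It satisfies \Dp\ if $(G_\sigma,\beta_\sigma)$ is Diophantine for every circuit $\sigma$.
\end{definition}

Neither condition depends on the normalisations or changes when $W$ is translated. For the circuit $(H,H)$, condition \Dp\ says that $(G_H,0)$ is Diophantine.

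\begin{lemma}[cf.\ {\cite[Sections 2 and 3]{KW2}}]\label{lem: splitting}
Suppose that \Rk\ holds. There is $N\in\N$ with the following properties.
\begin{enumerate}
\item In the coordinates of any flag $f$, we have $\bigoplus_{H\in f}NG_H\le\Gamma_<$.
\item For each $H\in\sH$, the group $\Gamma_<\cap\nu_H^\perp$ is dense in $\nu_H^\perp$.
\item For each circuit $\sigma$, every $a_iG_{H_i}$ has finite index in $G_\sigma$. In particular, the exponents $\delta_{H_i}$ have a common value $\delta_\sigma=\rk G_\sigma-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In flag coordinates, $\Gamma_<$ is a subgroup of $\bigoplus_{H\in f}G_H$. Both groups have rank $k=d+n$, which gives (1). For (2), extend $H$ to a flag and use (1).

Statement (3) is clear for $(H,H)$. Otherwise take $i\ne i'$, and extend the members of $\sigma$ other than $H_i$ to a flag. Given $g\in G_{H_{i'}}$, (1) provides an element of $\Gamma_<$ whose $H_{i'}$-coordinate is $Ng$ and whose other coordinates vanish. Evaluating the relation on it gives $Na_{i'}g\in a_iG_{H_i}$. Hence $NG_\sigma\le a_iG_{H_i}\le G_\sigma$.
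\end{proof}

\section{Proof that \PW\ implies \Rk\ and \Dp}\label{sec: necessary}

In this section $W$ is any window, and $\sH$ is any finite set of its supporting hyperplanes whose normals span $\intl$.

\begin{proposition}\label{prop: R}
If $\liminf p(r)/r^d<\infty$, then \Rk\ holds.
\end{proposition}

\begin{proof}
Work in the coordinates of a flag $\{H_1,\dots,H_n\}$, and let $X(t)=(-t,t)^n$. Choose $z$ and $\epsilon>0$ so that $z+X(2\epsilon)\subset W$, and so that $W$ coincides with a half-space in each $z_{H_i}+X(4\epsilon)$. Choose $\gamma_i\in\Gamma$ with $z_{H_i}+(\gamma_i)_<\in z+X(\epsilon)$. Let
\[
T(r)=\{\gamma\in\Gamma:\|\gamma_\vee\|\le r,\ \gamma_<\in X(\epsilon)\},
\]
and let $M_i(r)$ be the number of values taken by the $i$th coordinate on $T(r)_<$. By density, $M_i(r)\to\infty$.

For $\gamma\in T(r)$, the set $W+(\gamma_i+\gamma)_<$ coincides in the box $z+X(2\epsilon)$ with a half-space whose boundary crosses that box. These half-spaces cut the box into at least $\prod M_i(r)$ pieces. For a fixed $r_0$, different pieces carry different $(r+r_0)$-patches. So, along a sequence of $r$ tending to infinity,
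\begin{equation}\label{eq: product}
r^d\ll\#T(r)\le\prod_iM_i(r)\le p(r+r_0)\ll r^d .
\end{equation}

Let $\Gamma_i$ be the subgroup of $\Gamma$ which projects into the $i$th coordinate axis, and let $k_i$ be its rank. By \eqref{eq: product} and the pigeonhole principle, some line parallel to that axis contains at least
\[
\#T(r)\Big/\prod_{j\ne i}M_j(r)\gg M_i(r)
\]
points of $T(r)_<$. Subtracting one of them from the others gives $\gg M_i(r)$ elements of $\Gamma_i$ of norm $O(r)$ with bounded internal projection. Thus $k_i\ge1$ and, by (G1), $M_i(r)\ll r^{k_i-1}$ along the sequence. Now \eqref{eq: product} gives $\sum k_i\ge d+n=k$. The sum of the $\Gamma_i$ is direct, so it has finite index in $\Gamma$. Hence $\rk G_{H_i}=k_i$ and $\sum\delta_{H_i}=d$.
\end{proof}

To obtain \Dp\ we construct small local sets, as in \cite{KW2,Wal}. The first step is to realise hyperplane cuts by translates of the window.

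\begin{lemma}\label{lem: cuts}
Suppose that \Rk\ holds. There are an open ball $B\subset W$ and a constant $C$ with the following property. For $r\ge1$, $H\in\sH$ and $\gamma\in\Gamma(r)$, each side of $H+\gamma_<$ coincides almost everywhere in $B$ with a $Cr$-local set.
\end{lemma}

\begin{proof}
Choose $\epsilon$ so that $W$ coincides with a half-space within distance $3\epsilon$ of each $z_H$, and so that $W$ contains a ball $B$ of radius $\epsilon$. We may suppose that there is a point $y\in B\cap(H+\gamma_<)$. The vector $y-\gamma_<-z_H$ lies in $\nu_H^\perp$ and has norm $O(r)$. By Lemma \ref{lem: splitting}(2), $\Gamma_<$ contains a fixed lattice of $\nu_H^\perp$ with covering radius less than $\epsilon$. So there is $h\in\Gamma$ with $h_<\in\nu_H^\perp$, $\|h\|\ll r$ and $\|z_H+\gamma_<+h_<-y\|<\epsilon$. In $B$, the set $W+(\gamma+h)_<$ coincides with a half-space bounded by $H+\gamma_<$. Take this set or its complement.
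\end{proof}

\begin{proposition}\label{prop: D}
\PW\ implies \Rk\ and \Dp.
\end{proposition}

\begin{proof}
Property \Rk\ follows from Lemma \ref{lem: LR PW C} and Proposition \ref{prop: R}. Let $B$ be as in Lemma \ref{lem: cuts}, let $B'$ be the concentric ball of half the radius, and fix a local set $A$ with $B'\subset A\subset B$.

Let $\sigma=(H_0,\dots,H_j)$ be a circuit. Extend $H_1,\dots,H_j$ to a flag $H_1,\dots,H_n$, and abbreviate the data of $H_i$ to $\nu_i$, $b_i$ and $\delta_i$. Take $g\in G_\sigma$ with $t=\beta_\sigma+g\ne0$. Let $r=r_1+\eta(g)$, where $r_1$ is a large constant. We must show that $|t|\gg r^{-\delta_\sigma}$. Changing the sign of the relation if necessary, we may assume that $0<t\le r^{-\delta_\sigma}$.

Write $g=\sum_{i=0}^ja_i\langle(\gamma_i)_<,\nu_i\rangle$ with $\|\gamma_i\|\ll r$, and put $e_i=b_i+\langle(\gamma_i)_<,\nu_i\rangle$. The affine functions $u_i(x)=a_i(e_i-\langle x,\nu_i\rangle)$ satisfy $u_0+\dots+u_j=t$. For $i>j$, use (G2) to choose $g_i\in G_{H_i}$ with $0<g_i\ll r^{-\delta_i}$ and $\eta(g_i)\ll r$. Consider
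\[
P=\{x: u_i(x)>0\text{ for }0\le i\le j,\quad b_i<\langle x,\nu_i\rangle<b_i+g_i\text{ for }i>j\}.
\]
In flag coordinates, $P$ is the product of an open $j$-simplex and $n-j$ open intervals. By \Rk\ and Lemma \ref{lem: splitting}(3),
\[
0<|P|\ll t^j\prod_{i>j}r^{-\delta_i}=(t\,r^{\delta_\sigma})^j\,r^{-d}.
\]

The set $P$ has diameter $O(1/r)$ and lies within $O(r)$ of the origin. The group $\Gamma_<$ contains lattices of $\intl$ with arbitrarily small covering radius. So, if $r_1$ is large, then $P+\gamma_<\subset B'$ for some $\gamma$ with $\|\gamma\|\ll r$. This translate is an intersection of sides of hyperplanes $H+\gamma'_<$ with $H\in\sH$ and $\|\gamma'\|\ll r$. Intersecting $A$ with the corresponding sets from Lemma \ref{lem: cuts}, we obtain an $O(r)$-local subset of $W$ which equals $P+\gamma_<$ almost everywhere. By (L2), $|P|\gg r^{-d}$. As $j\ge1$, this gives $t\gg r^{-\delta_\sigma}$.
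\end{proof}

\section{Proof that \Rk\ and \Dp\ imply \LR}\label{sec: sufficient}

In this section $W$ is polytopal and $r\ge\max\{1,\diam W\}$. The hyperplanes $H-\gamma_<$, for $H\in\sH$ and $\gamma\in\Gamma(r)$, divide $\intl$ into open convex cells. Those contained in $W$ are the \textbf{$r$-cut regions}. Since $\sH$ covers $\partial W$, every $r$-acceptance domain contains an $r$-cut region.

\begin{lemma}\label{lem: R => C}
If \Rk\ holds, then so does \Cx.
\end{lemma}

\begin{proof}
By (G1), $O(r^{\delta_H})$ of the translates of $H$ meet $W$. By \Rk, the cut regions have $O(r^d)$ vertices in total. Every cut region has a vertex. At most $\#\sH$ of the hyperplanes pass through any point, so each vertex belongs to at most $2^{\#\sH}$ cut regions.
\end{proof}

\begin{lemma}\label{lem: boxes}
Suppose that \Rk\ and \Dp\ hold, and fix a flag $f$. There is $\kappa'>0$ such that every $r$-cut region contains a translate of the box
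\[
\{x:|\langle x,\nu_H\rangle|<\kappa' r^{-\delta_H}\text{ for all }H\in f\}.
\]
\end{lemma}

\begin{proof}
Write the cut region as $C=\{x: s_j(\langle x,\nu_j\rangle-e_j)>0\text{ for all }j\}$. Here $j$ ranges over a finite set, $s_j=\pm1$, $\nu_j=\nu_{H_j}$ and $e_j=b_{H_j}-\langle(\gamma_j)_<,\nu_j\rangle$, with $\gamma_j\in\Gamma(r)$. We claim that, for some $\kappa>0$ independent of $r$ and $C$, the system
\begin{equation}\label{eq: shrunk}
s_j(\langle x,\nu_j\rangle-e_j)\ge\kappa\, r^{-\delta_{H_j}}\qquad\text{for all }j
\end{equation}
has a solution. If it does not, then Farkas' lemma gives $y_j\ge0$ with
\begin{equation}\label{eq: farkas}
\sum_jy_js_j\nu_j=0\qquad\text{and}\qquad\sum_jy_js_je_j+\kappa\sum_jy_jr^{-\delta_{H_j}}>0 .
\end{equation}
We may take $y$ on an extreme ray of the cone $\{y\ge0:\sum y_js_j\nu_j=0\}$. The $H_j$ with $y_j>0$ then form a circuit $\sigma$. After scaling $y$, the numbers $y_js_j$ are, up to a common sign, the coefficients $a_i$ of the relation fixed for $\sigma$. Consequently $\sum y_js_je_j=\pm(\beta_\sigma+g)$, where $g\in G_\sigma$ and $\eta(g)\ll r$.

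For any $x\in C$ we have $-\sum y_js_je_j=\sum y_js_j(\langle x,\nu_j\rangle-e_j)>0$. By \Dp, it follows that $\sum y_js_je_j\le-\kappa_0r^{-\delta_\sigma}$ for a constant $\kappa_0>0$. By Lemma \ref{lem: splitting}(3), the other term in \eqref{eq: farkas} equals $\kappa r^{-\delta_\sigma}\sum|a_i|$. There are only finitely many circuits, so this is a contradiction once $\kappa$ is small. The claim is proved.

If $x_1$ solves \eqref{eq: shrunk}, then $C$ contains $x_1+x$ whenever $|\langle x,\nu_H\rangle|<\kappa r^{-\delta_H}$ for all $H\in\sH$. Each $\nu_H$ is a linear combination of the normals of certain members of $f$ which, together with $H$, form a circuit. These members have the same exponent as $H$. So the inequalities for $H\in f$, with a smaller constant $\kappa'$, imply all the others.
\end{proof}

\begin{proposition}\label{prop: LR}
If $W$ is polytopal and \Rk\ and \Dp\ hold, then the scheme is \LR.
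\end{proposition}

\begin{proof}
Let $A$ be an $r$-acceptance domain and let $y\in\Lambda$. By Lemma \ref{lem: boxes}, $A$ contains a translate of the box above, with centre $x_1\in W$, say. Let $N$ be as in Lemma \ref{lem: splitting}. Each pair $(NG_H,0)$ is Diophantine. Apply (G3), with a large constant multiple of $r$ in place of $r$. For each $H\in f$ we obtain $g_H\in NG_H$ with
\[
\eta(g_H)\ll r\qquad\text{and}\qquad|g_H-\langle x_1-y^*,\nu_H\rangle|<\kappa'r^{-\delta_H}.
\]
By Lemma \ref{lem: splitting}(1), the $g_H$ are the flag coordinates of some $\gamma_<$, where $\gamma\in\Gamma$ and $\|\gamma\|\ll r$. Then $y^*+\gamma_<\in A$. So the patch belonging to $A$ occurs at $y+\gamma_\vee$, which is within $O(r)$ of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Lemma \ref{lem: LR PW C} shows that (1) implies (2), and that (2) implies \Cx. So (2) implies (3), by Corollary \ref{cor: polytopal} and Proposition \ref{prop: D}. Proposition \ref{prop: LR} shows that (3) implies (1).

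If $\liminf p(r)/r^d<\infty$, then $W$ is polytopal and \Rk\ holds, by Corollary \ref{cor: polytopal} and Proposition \ref{prop: R}. This in turn gives \Cx, by Lemma \ref{lem: R => C}. So the three statements are equivalent. Finally, $p(r)\ll(1+\rho(r))^d$ because $\Lambda$ is uniformly discrete. Hence $p(r)/r^d\to\infty$ implies $\rho(r)/r\to\infty$.
\end{proof}

\section{Further results and examples}\label{sec: examples}

\subsection{Consequences of the main theorems}
Weak homogeneity, in the sense of \cite{KW2}, means that after a translation of $W$ every supporting hyperplane meets $\Q\Gamma_<$. Then every $\beta_\sigma$ lies in $\Q G_\sigma$. Given \Rk, Lemma \ref{lem: splitting}(3) reduces \Dp\ to the requirement that each $(G_H,0)$ be Diophantine. This is the form which the condition \textbf{D} of \cite{KW2} takes in our notation. We can also say which lattices carry a tame \LR\ window at all.

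\begin{corollary}
A lattice $\Gamma$ admits a tame \LR\ window if and only if there is a basis $\nu_1,\dots,\nu_n$ of $\intl$ for which the groups $G_i=\langle\Gamma_<,\nu_i\rangle$ have total rank $k$ and each $(G_i,0)$ is Diophantine. If $d<n$, then no tame window satisfies \Cx.
\end{corollary}

\begin{proof}
For necessity, take the normals of a flag. For sufficiency, take a translate of $\{x:0\le\langle x,\nu_i\rangle\le g_i\text{ for all }i\}$, where $0<g_i\in G_i$. Its circuits are pairs of equal or parallel faces, and each has $\beta_\sigma\in G_\sigma$. The last statement follows from \Rk, since every $\delta_H\ge1$.
\end{proof}

The constant $c=1$ in Theorem \ref{thm: B} cannot be increased. Let $n=1$ and let $W$ be an interval with length in $\Gamma_<$. By \eqref{eq: ud}, the endpoints of the relevant translates cut $W$ in at most $(\theta|W|+o(1))r^d$ points, so the ratio in Theorem \ref{thm: B} tends to $1=m-\ell+1$.

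In the two remaining subsections, $G=\Z[\sqrt2]$ and $\Gamma=\{(g',g):g\in G^2\}$, as in the introduction. Translating a window merely translates its acceptance domains, so we describe the windows in a convenient position.

\subsection{Convex windows of nearly minimal complexity}
Theorem \ref{thm: A} gives no rate for the divergence of $p(r)/r^d$, and none is possible.

\begin{proposition}\label{prop: slow}
Let $\omega(r)\to\infty$. There is a convex window, which is not a polygon, with $p(r)\le\omega(r)r^2$ for all large $r$.
\end{proposition}

\begin{proof}
We shall choose $1=t_1>t_2>\cdots\to0$. Let $h$ be the continuous function on $[0,1]$ with $h(1)=1$ and slope $1/j$ on $[t_{j+1},t_j]$. Let
\[
W=\{(x,y):0\le x\le1,\ h(x)\le y\le2\}.
\]
This is convex and has infinitely many edges. Define the polygon $W_j$ in the same way, but with slope $1/j$ on the whole of $[0,t_j]$. It has $j+3$ edges and depends only on $t_1,\dots,t_j$. It differs from $W$ only within distance $2t_{j+1}$ of its lower left vertex $v_j$. All these sets lie in $\Omega=[0,1]\times[0,2]$.

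For $r\ge3$, consider the translates by $\Gamma(r)_<$ of the edge lines of $W_j$. These lines are vertical or have rational slope, so each associated group $G_H$ has rank $2$. By (G1), they divide $\Omega$ into at most $C_jr^2$ cells, where $C_j$ depends only on $j$ and not on the $t_i$. Also, at most $C_0r^2$ of the points $v_j-\gamma_<$, for $\gamma\in\Gamma(r)$, lie within distance $2$ of $\Omega$, where $C_0$ is absolute. Put $K_j=C_j+4(j+3)C_0$. Choose an increasing sequence $3\le R_j\to\infty$ with $\omega(r)\ge K_{j+1}$ for $r\ge R_j$.

Given $t_1,\dots,t_j$, consider the discs of radius $2t_{j+1}$ about the points $v_j-\gamma_<$, for $\gamma\in\Gamma(R_j)$. Choose $t_{j+1}<t_j/2$ so small that these discs are disjoint, and that each meets only those lines, for $r=R_j$, which pass through its centre. Let $3\le r\le R_j$. Each disc meets at most $2(j+3)$ cells. For $x\in W$ off the lines, $P_r(x)$ is determined by the cell containing $x$, the disc containing $x$ (if any), and whether $x$ lies in the translate of $W$ belonging to that disc. Hence $p(r)\le K_jr^2$. For $R_j\le r\le R_{j+1}$ this gives $p(r)\le K_{j+1}r^2\le\omega(r)r^2$.
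\end{proof}

\subsection{A linearly repetitive Lipschitz window}
The finiteness requirements in (T1) and (T2) cannot be dropped. The following window is self-similar at one point, in the spirit of the windows for substitutional schemes studied in \cite{HKW25}.

\begin{proposition}\label{prop: lipschitz}
Let $\lambda=\sqrt2-1$. The window
\[
W=\big([-1,1]\times[-1,0]\big)\cup\bigcup_{j\ge0}\big([\lambda^{j+1},\lambda^j]\times[0,\lambda^j]\big)
\]
has Lipschitz boundary, is not polytopal, and is \LR.
\end{proposition}

\begin{proof}
Away from the origin, $\partial W$ is locally polygonal. Near the origin it is a monotone curve, and so a Lipschitz graph over the diagonal. It has infinitely many steps, so $W$ is not polytopal.

Let $G(R)=\{g\in G:|g'|\le R\}$. Since $|gg'|\ge1$ for $g\ne0$, distinct elements of $G(R)$ are at least $1/(2R)$ apart, and $(G,0)$ is Diophantine. Let $\mathcal G(R)$ be the grid of horizontal and vertical lines with coordinates in $G(R)$, and let $S_j=(0,\lambda^j)^2$. Note that $\lambda^i\in G(\lambda^{-j})$ for $0\le i\le j$. Hence, for $v\in G(r)^2$,
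\begin{equation}\label{eq: grid}
\text{both }(\partial W\setminus S_j)-v\text{ and }\partial S_j-v\text{ lie in }\mathcal G(r+\lambda^{-j}).
\end{equation}

Fix $r\ge1$. Only the translates $W-v$ with $v\in G(r)^2$ affect $P_r$. Take the least $j$ with $\lambda^j<1/(2r)$, so that the squares $S_j-v$ are disjoint. Put $R=r+\lambda^{-j}$, and take the least $i$ with $\lambda^i<1/(2R)$. Then $i\ge j$ and $\lambda^i\gg1/r$.

The open square $S_i-v$ has a corner at a vertex of $\mathcal G(R)$, and its side is shorter than the spacing of that grid. So it misses $\mathcal G(R)$. It also misses $S_j-w$ for every other $w\in G(r)^2$. By \eqref{eq: grid}, it misses $\partial W-w$ for these $w$. Thus, on $S_i-v$, the set $P_r(x)$ depends only on whether $x+v\in W$. Each of $S_i\cap W$ and $S_i\setminus W$ contains a square of side $\gg\lambda^i$.

Outside the squares $S_i-v$, we apply \eqref{eq: grid} with $i$ in place of $j$. It shows that $P_r$ is constant on the cells of $\mathcal G(r+\lambda^{-i})$ there, and these are rectangles with sides $\gg1/r$. Therefore every $r$-acceptance domain contains a square of side $\gg1/r$ with sides parallel to the axes. Applying (G3) in each coordinate, as in Proposition \ref{prop: LR}, gives $\rho(r)\ll r$.
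\end{proof}

This window has just two normal directions, in keeping with Theorem \ref{thm: B}.

\end{document}
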